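\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{{\sf L}}
\newcommand{\sR}{{\sf R}}
\newcommand{\ulx}{\underline x}
\newcommand{\uth}{\underline\theta}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The Dirac Field on Moyal-Minkowski Spacetime:\\
A Necessary and Sufficient Condition\\ for the Existence of the S-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantized Dirac field in $n$ spacetime dimensions is scattered by a scalar potential $c$ acting by left and right Moyal multiplication. Borris and Verch proved that the scattering transformation is unitarily implementable in the vacuum representation when time is commutative and $c$ is the product of a test function of time and a Schwartz function of space. We replace this sufficient condition by a necessary and sufficient one. Let $c$ be smooth in space and rapidly decreasing, but only square integrable, in time. Then, for every Moyal matrix and every non-zero coupling, implementability is equivalent to $c\in H^{n/2-1}(\bR^n)$. For product potentials and commutative time, the same threshold holds without spatial smoothness. For the coupling $c\star\varphi\star c$ with commutative time we find the threshold as well; it is lowered by the non-commutativity. In all cases the S-matrix exists exactly when the observable $\Phi(c)$ of Bogoliubov's formula exists, and $\Phi(c)$ is then its strong derivative.
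\end{abstract}

\section{Introduction}

If spacetime coordinates fail to commute at short distances, as argued in \cite{DFR}, then quantum observables should be labelled by elements of a non-commutative algebra rather than by functions with prescribed supports. One way to obtain such observables is to let an element $c$ of the algebra act as an external potential, and to differentiate the resulting S-matrix with respect to the coupling. This is Bogoliubov's formula. It presupposes that the S-matrix exists as a unitary operator on Fock space, and so one would like to know exactly for which $c$ it does.

Borris and Verch \cite{BV} carried out this construction for the Dirac field on Moyal-Minkowski spacetime of dimension $n=1+s$, with the couplings
\[
V\varphi=c\star\varphi+\varphi\star c\qquad\text{and}\qquad V\varphi=c\star\varphi\star c .
\]
They assumed that time is commutative and that $c(t,\ulx)=a(t)b(\ulx)$ with $a\in C_0^\infty$ and $b$ a Schwartz function. Using a criterion of Langmann and Mickelsson \cite{LM}, they proved unitary implementability. They also constructed an operator $\Phi(c)$ which generates the derivative of the scattering automorphism, but left aside the differentiability of the S-matrix itself.

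Later work has mostly concerned non-commutative time. Borris \cite{Borris} and Verch \cite{Verch} studied that case with cut-offs. Lechner and Verch \cite{LV} constructed scattering operators at small coupling for potentials with smooth, compactly supported kernels. Fewster \cite{Fewster} obtained Green operators for compactly localized non-local perturbations outside a discrete set of couplings, and Finster, Murro and Schmid \cite{FMS} treated the Cauchy problem for retarded potentials and for small potentials of short time range. On ordinary Minkowski spacetime, implementability is known for Schwartz potentials \cite{Ruij} and under Palmer's condition \cite{Palmer}, which asks for more than $s/2$ time derivatives in $L^1$. These implementability theorems give sufficient conditions only.

Here we determine the exact condition. For the first coupling, any Moyal matrix, any non-zero coupling constant, and any $c$ which is smooth in space and rapidly decreasing in time in the $L^2$ sense, we show that
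\[
\text{the S-matrix exists}\iff\Phi(c)\text{ exists}\iff c\in H^{n/2-1}(\bR^n).
\]
For commutative time and $c=a(t)b(\ulx)$, with $a\in L^2$ of compact support, it is enough that $b$ be a square integrable bounded multiplier. The condition then reads $a\in H^{n/2-1}(\bR)$. For the second coupling, with commutative time and $b$ a Schwartz function, it reads $a^2\in H^{\max(d-1,0)/2}(\bR)$, where $d$ is the number of commutative space directions. To our knowledge these equivalences are new even for the undeformed product.

The threshold can be read off from the Born term. The work lies in showing, at arbitrary coupling strength, that the higher orders can neither create a divergence nor cancel one. We use the null structure of the scalar density, familiar from bilinear estimates for wave and Dirac equations \cite{KM,DFS}, together with the Carleson--Hunt theorem and the little Grothendieck inequality. The resulting bound enters a dyadic telescoping sum of the kind introduced by Meyer \cite{Meyer}, whose terms are estimated by complex translations in the manner of Combes and Thomas \cite{CT}.

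The article is organized as follows. Sec.~2 fixes the notation for the free field. Sec.~3 introduces the potentials and the one-particle scattering operator; as in \cite{Fewster}, analytic Fredholm theory is used, and the compactness it requires is proved in Appendix~A. The Born term is treated in Sec.~4 and the remainder in Sec.~5. The main result is Theorem~\ref{main} in Sec.~6. Bogoliubov's formula is established in Sec.~7, and Sec.~8 lists what remains open.

\section{The Dirac field}

Let $n=1+s\ge2$ and $m\ge0$. We fix Dirac matrices $\gamma^\mu$ on $\bC^N$, with $\beta=\gamma^0$ and $\alpha^j=\gamma^0\gamma^j$ hermitean, and an antiunitary involution $C$ with $C\gamma^\mu=-\gamma^\mu C$. Irreducibility is not required, so after doubling the spinors there is no restriction on $n$. We write $\br y=(1+|y|^2)^{1/2}$, and $\lesssim$ for an inequality up to a constant. For operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

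Spinor fields $\varphi(t,p)$ are Fourier transformed in the spatial variables. On $\cD=L^2(\bR^s,\bC^N)$ the free Hamiltonian is $H_0=\alpha\cdot p+\beta m$. Put
\[
E_p=(|p|^2+m^2)^{1/2},\qquad \pi_\pm(p)=\tfrac12\bigl(1\pm(\alpha\cdot p+\beta m)/E_p\bigr).
\]
Let $p_\pm$ and $1_\Lambda$ denote multiplication by $\pi_\pm(p)$ and by the indicator function of $\{E_p\le\Lambda\}$. The free Dirac operator, multiplied by $\gamma^0$, is $D=-i\partial_t+H_0$.

Sources and solutions will belong to one of the two pairs of spaces
\begin{align}
\cX&=L^1(dt;L^2(dp)),&\cY&=L^\infty(dt;L^2(dp)),\label{pair1}\\
\cX&=L^2(dp;L^1(dt)),&\cY&=L^2(dp;L^\infty(dt)).\label{pair2}
\end{align}
In both cases the spacetime scalar product obeys $|\br{\varphi,f}|\le\|\varphi\|_\cY\|f\|_\cX$. The operators
\[
(Uv)(t)=e^{-itH_0}v,\qquad U^*f=\int e^{itH_0}f(t)\,dt,\qquad
(R^\pm f)(t)=i\int_{\mp\infty}^te^{-i(t-t')H_0}f(t')\,dt'
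\]
are contractions $\cD\to\cY$, $\cX\to\cD$ and $\cX\to\cY$. They satisfy $DR^\pm f=f$ and $\br{R^-g,f}=\br{g,R^+f}$. The time translations $(\tau_h\varphi)(t)=\varphi(t+h)$ are isometric on $\cX$ and $\cY$, commute with $R^\pm$, and satisfy $\tau_hU=Ue^{-ihH_0}$.

Suppose that $\varphi\in\cY$ and $D\varphi=f\in\cX$. Then $\partial_t(e^{itH_0}\varphi)=ie^{itH_0}f$. Hence the limits $\varphi_\pm=\lim_{t\to\pm\infty}e^{itH_0}\varphi(t)$ exist in $\cD$, and
\begin{equation}\label{asym}
\varphi=U\varphi_-+R^+f=U\varphi_++R^-f,\qquad \varphi_+-\varphi_-=iU^*f,
\end{equation}
\begin{equation}\label{flux}
\|\varphi_+\|^2-\|\varphi_-\|^2=-2\operatorname{Im}\br{\varphi,f}.
\end{equation}

The vacuum representation acts on the Fermionic Fock space over $p_+\cD$, by $\psi(v)={\sf A}^+(p_+v)+{\sf A}(p_+Cv)$. Let $\Omega$ be the vacuum vector, $\sf N$ the number operator, and $\cW$ the space obtained by applying polynomials in the $\psi(v)$ to $\Omega$. We use the following known facts.

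\begin{proposition}[\cite{SS,Araki,CR}]\label{known}
\hfill
\begin{itemize}
\item[\rm(a)] Let $T$ be a unitary on $\cD$ commuting with $C$. There is a unitary $S$ with $S\psi(v)S^{-1}=\psi(Tv)$ for all $v$ if and only if $[p_+,T]$ is Hilbert--Schmidt.
\item[\rm(b)] Let $G$ be bounded and selfadjoint with $CG=-GC$. There is a symmetric operator $\Phi_G$ on $\cW$ with $(\Omega,\Phi_G\Omega)=0$ and $[\Phi_G,\psi(v)]=\psi(Gv)$, as forms on $\cW$, if and only if $G_o=p_+Gp_-+p_-Gp_+$ is Hilbert--Schmidt. In that case $\Phi_G=d\Gamma(p_+Gp_+)+Q(G_o)$, and this operator is essentially selfadjoint.
\end{itemize}
Here $Q(Y)=\frac12\sum_i\psi(Ye_i)\psi(e_i)^*$ for an off-diagonal Hilbert--Schmidt operator $Y$ and an orthonormal basis $(e_i)$ adapted to $p_\pm$. It changes the particle number by $\pm2$, and $\|Q(Y)\Psi\|\lesssim\|Y\|_2\|({\sf N}+2)^{1/2}\Psi\|$.
\end{proposition}

\section{The Dirac field on Moyal-Minkowski spacetime: the model}

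Let $\theta$ be a real antisymmetric $n\times n$ matrix, with spatial block $\uth$ and mixed entries $\vartheta^j=\theta^{0j}$. Time is commutative if $\vartheta=0$. The Moyal product is determined by $e^{ik\cdot x}\star e^{ik'\cdot x}=e^{-\frac i2k\cdot\theta k'}e^{i(k+k')\cdot x}$. If $c(t,\ulx)=\int\tilde c(t,k)e^{ik\cdot\ulx}dk$, left multiplication by $c$ takes the form
\begin{equation}\label{left}
(\sL_c\varphi)(t,p)=\int\tilde c\bigl(t-\tfrac12\vartheta\cdot q,\,p-q\bigr)\,e^{-\frac i2p\cdot\uth q}\,
\varphi\bigl(t+\tfrac12\vartheta\cdot(p-q),\,q\bigr)\,dq .
\end{equation}
Right multiplication $\sR_c$ is obtained by replacing $\theta$ with $-\theta$. For functions $b$ of $\ulx$ alone, $\sL_b$ and $\sR_b$ denote the corresponding operators on $L^2(\bR^s)$.

We consider three classes of potentials. The functions $a,b,c$ are real.
\begin{itemize}
\item[(I)] $\theta$ is arbitrary, $V=\sL_c+\sR_c$, and $\|c\|_{(r)}=\|\br t^r\br k^r\tilde c\|_{L^2}$ is finite for every $r$.
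\item[(II)] $\vartheta=0$, $V=\sL_c+\sR_c$, and $c=a(t)b(\ulx)$. Here $a\in L^2$ has compact support, $0\ne b\in L^2$, and $\sL_b$ is bounded.
\item[(III)] $\vartheta=0$, $V=\sL_c\sR_c=a(t)^2\sL_b\sR_b$, and $c=a(t)b(\ulx)$. Here $a\in L^4$ has compact support and $0\neq b\in\mathscr S(\bR^s)$.
\end{itemize}
No time derivative is assumed to exist. In (II), boundedness of $\sL_b$ means $b\in L^\infty$ if $\uth=0$, and it is automatic if $\uth$ is invertible \cite{GV}. Classes (II) and (III) contain the potentials of \cite{BV}.

To treat the classes together, we define a function $u$ and a subspace ${\sf E}\subset\bR^s$ by
\[
u=\tilde c,\quad{\sf E}=\bR^s\quad\text{in (I), (II)};\qquad
u=a(t)^2\br k^{-s},\quad{\sf E}=\ker\uth\quad\text{in (III)}.
\]
Put $d=\dim{\sf E}$ and
\[
\sigma=\tfrac12\max(d-1,0),
\]
so that $\sigma=n/2-1$ in (I) and (II). We decompose $q=q'+q''$ with $q'\in{\sf E}$ and $q''\perp{\sf E}$. A hat denotes the Fourier transform $\int e^{i\omega t}\,\cdot\,dt$ in time.

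In case (III), the kernel of $\sL_b\sR_b$ is, with $k=p-q$,
\begin{equation}\label{wigner}
w(p,q)=\int\tilde b(\tfrac k2-y)\,\tilde b(\tfrac k2+y)\,e^{\frac i2y\cdot\uth(p+q)}dy .
\end{equation}
This is a Schwartz function of $(k,q'')$ and does not depend on $q'$. It is not zero, since $(b,\sL_b\sR_bb)=\|b\star b\|^2$ and $\int b\star b=\|b\|^2>0$.

The field equation is $(D+\lambda W)\varphi=0$ with $W=\beta V$. We use the pair \eqref{pair2} in case (I) and the pair \eqref{pair1} otherwise. Then $W:\cY\to\cX$ is bounded. Indeed, in case (I), formula \eqref{left} and Young's inequality give
\begin{equation}\label{Wnorm}
\|W\|\le2\|\tilde c\|_{L^1}\lesssim\|c\|_{(s)} .
\end{equation}
In cases (II) and (III), $\|W\|$ is bounded by a multiple of $\|a\|_{L^1}$ and $\|a^2\|_{L^1}$, respectively. Moreover, $\br{\varphi',W\varphi}=\br{W\varphi',\varphi}$ on $\cY$, and $h\mapsto\tau_hW\tau_{-h}$ is norm continuous.

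We call a bounded operator $W':\cY\to\cX$ \emph{regular} if $1+R^+W'$ is invertible on $\cY$. In that case we set
\begin{equation}\label{Tdef}
\begin{split}
T[W']&=1-iU^*W'(1+R^+W')^{-1}U=1-iU^*W'U+\cN[W'],\\
\cN[W']&=iU^*W'(1+R^+W')^{-1}R^+W'U .
\end{split}
\end{equation}

\begin{proposition}\label{scatt}
\hfill
\begin{itemize}
\item[\rm(a)] $\lambda W$ is regular for all $\lambda\in\bC$ outside a discrete set. This set does not contain $0$, and it is empty in cases {\rm(II)} and {\rm(III)}.
\item[\rm(b)] For every real $\lambda$ and every $v\in\cD$ there is a solution $\varphi\in\cY$ of the field equation with $\varphi_-=v$. The map $T(\lambda):\varphi_-\mapsto\varphi_+$ is well defined, unitary, and commutes with $C$. It equals $T[\lambda W]$ if $\lambda W$ is regular.
\item[\rm(c)] For every real $\lambda$ there is an operator $F=-i\sum_{i=1}^r\br{f_i,\cdot}f_i$, where $r\geq0$ and the $f_i$ have spacetime Fourier transforms in $C_0^\infty$, such that $\lambda W+F$ is regular and $T(\lambda)-T[\lambda W+F]$ has finite rank.
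\end{itemize}
\end{proposition}

\begin{proof}
(a) In cases (II) and (III) the inverse is given by the Dyson series. In case (I), $(R^\pm W)^3$ is compact by Lemma~\ref{compact}. Therefore $1+\lambda R^\pm W$ is Fredholm of index zero, and its inverse is meromorphic in $\lambda$.

(b) By \eqref{asym}, the solutions with $\varphi_-=v$ are the solutions of $(1+\lambda R^+W)\varphi=Uv$. By \eqref{flux}, they satisfy $\|\varphi_+\|=\|\varphi_-\|$, so $\varphi_+$ is determined by $v$. In the regular case, existence and the formula for $T(\lambda)$ follow at once.

Otherwise let $\mathcal B=\ker(1+\lambda R^+W)$. Each $\chi\in\mathcal B$ has $\chi_-=0$, hence $\chi_+=0$. Thus $\chi=-\lambda R^-W\chi$ and $U^*W\chi=0$. It follows that the functional $\br{W\chi,\cdot}$ vanishes on the range of $1+\lambda R^+W$ and on $U\cD$. This functional is zero only for $\chi=0$. Since the index is zero, the range is the common kernel of these functionals, and so it contains $Uv$.

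The same argument with $R^-$ shows that $T(\lambda)$ is onto. Finally, $C$ maps solutions to solutions, because $C\sL_c=\sR_cC$.

(c) Choose the $f_i$ so that the functionals $\br{f_i,\cdot}$ separate the points of $\mathcal B$, and put $W'=\lambda W+F$. If $(1+R^+W')\varphi=0$, then \eqref{flux} gives $\|\varphi_+\|^2=-2\sum_i|\br{f_i,\varphi}|^2$. Hence all $\br{f_i,\varphi}$ vanish, so $\varphi\in\mathcal B$ and $\varphi=0$. As the index is zero, $W'$ is regular.

For a solution as in (b) we have $\varphi=(1+R^+W')^{-1}(Uv+R^+F\varphi)$ and $\varphi_+=v-iU^*W'\varphi+iU^*F\varphi$. Thus $\varphi_+-T[W']v$ is a fixed linear function of $F\varphi$.
\end{proof}

For commutative time, $T(\lambda)$ is the usual scattering operator of the Hamiltonian $H_0+\lambda W(t)$. The Born term is
\[
G=iT'(0)=U^*WU .
\]
It is bounded, selfadjoint, and anticommutes with $C$. Up to conventions of sign and normalization, the observable of \cite{BV} is $\Phi(c)=\Phi_G$. We say that $\Phi(c)$ \emph{exists} if there is an operator $\Phi_G$ as in Proposition~\ref{known}(b).

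\section{The Born term}

We sort the created pairs by their energy. Let $Y$ be an operator on $\cD$ such that every $1_\Lambda Y1_\Lambda$ is Hilbert--Schmidt; Lemma~\ref{HS} and \eqref{Tdef} will show that this covers all operators we need. For $j\ge1$, let $|Y|_j$ be the $L^2$ norm of the kernel of $p_+Yp_-$ on the region
\[
2^j\le E_p+E_q<2^{j+1},
\]
and let $|Y|_0$ be its norm on $E_p+E_q<2$. Then $\|p_+Yp_-\|_2^2=\sum_j|Y|_j^2$. Put
\[
B_l^2=\int_{|\omega|\ge2^l}|\hat u(\omega,k)|^2\,d\omega\,dk .
\]
The condition which will appear in the main theorem is
\begin{equation}\label{cond}
\int\br\omega^{2\sigma}|\hat u(\omega,k)|^2\,d\omega\,dk<\infty .
\end{equation}
For $\sigma>0$ it is equivalent to $\sum_{l\ge0}2^{2l\sigma}B_l^2<\infty$.

\begin{proposition}\label{born}
Let $\sigma>0$. Then $p_+Gp_-$ is Hilbert--Schmidt if and only if \eqref{cond} holds. Moreover, for large $j$,
\begin{equation}\label{lower}
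2^{j\sigma}(B_j^2-B_{j+1}^2)^{1/2}\lesssim|G|_j+2^{-j}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega=E_p+E_q$ and $k=p-q$. Since \eqref{lower} implies the ``only if'' part, it suffices to prove \eqref{lower} and the ``if'' part.

\emph{Cases {\rm(I)} and {\rm(II)}.} Here $s\ge2$. The kernel of $p_+Gp_-$ is
\[
2\cos\bigl(\tfrac12{\bf p}\cdot\theta{\bf q}\bigr)\,\hat u(\omega,k)\,\pi_+(p)\beta\pi_-(q),
\qquad{\bf p}=(-E_p,p),\quad{\bf q}=(E_q,q).
\]
With $z=\omega^2-|k|^2$, one computes
\[
\operatorname{tr}\bigl(\pi_+(p)\beta\pi_-(q)\beta\bigr)=\frac N4\,\frac{E_pE_q+p\cdot q-m^2}{E_pE_q}=\frac N8\,\frac{z-4m^2}{E_pE_q}.
\]
Fix $(\omega,k)$ with $z>4m^2$. The measure $\delta(E_p+E_q-\omega)\,dq/(E_pE_q)$ is Lorentz invariant. In the rest frame of ${\bf p}-{\bf q}$ it is $2^{2-s}(z-4m^2)^{(s-2)/2}z^{-1/2}$ times the surface measure in the direction $e\in S^{s-1}$ of ${\bf p}+{\bf q}$.

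The argument of the cosine equals $\frac14({\bf p}-{\bf q})\cdot\theta({\bf p}+{\bf q})$, so it has the form $\ell\cdot e$. The spherical mean of $\cos^2(\ell\cdot e)$ is continuous and positive in $\ell$, and tends to $\frac12$ as $|\ell|\to\infty$ because $s\geq2$. It is therefore bounded away from zero. We conclude that, up to positive constants on both sides,
\[
|G|_j^2\asymp\int_{2^j\le\omega<2^{j+1},\ z>4m^2}|\hat u(\omega,k)|^2\,(z-4m^2)^{s/2}z^{-1/2}\,d\omega\,dk ,
\]
with the obvious change for $j=0$.

The weight is at most $\omega^{2\sigma}$, which proves the ``if'' part. For large $\omega$ it is comparable to $\omega^{2\sigma}$ on $|k|\le\omega/2$. In case (I), the remaining region $|k|>\omega/2$ contributes less than any power of $2^{-j}$ to $B_j^2-B_{j+1}^2$. In case (II), the region $|k|\le\omega/2$ eventually carries half of $\|\tilde b\|^2$. Since $|\hat u(-\omega,-k)|=|\hat u(\omega,k)|$, this proves \eqref{lower}.

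\emph{Case {\rm(III)}.} The kernel is $\widehat{a^2}(\omega)\,w(p,q)\,\pi_+(p)\beta\pi_-(q)$. Fix $(k,q'')$ and write $q'=re$ with $|e|=1$. If $r$ exceeds a suitable multiple of $1+|k|+|q''|$, then
\[
1\le\partial_r\omega\le2,\qquad r\le\omega\le3r,\qquad|\pi_+(p)\beta\pi_-(q)|\ge\tfrac12 .
\]
On that range $r^{d-1}dr\asymp\omega^{2\sigma}d\omega$. Integrating over a bounded set of $(k,q'')$ on which $w\neq0$ gives \eqref{lower}. For the ``if'' part, the smaller values of $r$ contribute a finite amount, because $\widehat{a^2}$ is bounded and $w$ decreases rapidly.
\end{proof}

\section{The higher orders}

Define the maximal Fourier transform, with the supremum taken over all intervals $I$, by
\[
\cM_u(\omega,k)=\sup_I\Bigl|\int_Iu(t,k)e^{i\omega t}dt\Bigr| .
\]
The Carleson--Hunt theorem on the line \cite{Carleson,Hunt} (see \cite[Ch.~6]{Grafakos}) states that $\|\cM_u(\cdot,k)\|_{L^2}\lesssim\|u(\cdot,k)\|_{L^2}$. Put
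\[
K_u(p,q)=\br{q''}^{-s-2}\sum_{\epsilon,\epsilon'=\pm}\cM_u(\epsilon E_p-\epsilon'E_q,\,p-q)\,|\pi_\epsilon(p)\beta\pi_{\epsilon'}(q)| .
\]
This expression is subadditive in $u$. The next lemma uses that the potential is scalar: the spinor factor cancels the Jacobian of the energy transfer.

\begin{lemma}\label{null}
For every function $u$ with $\br tu\in L^2$,
\[
\iint K_u(p,q)^2\br q^{-2\sigma}\,dp\,dq\lesssim\|\br tu\|_{L^2}^2 ,
\]
with a constant independent of $u$.
\end{lemma}

\begin{proof}
By subadditivity and the Cauchy--Schwarz inequality, it suffices to obtain the bound $\|u\|_{L^2}^2$ when $u$ is supported in a time interval of length one. Then $\cM_u(\omega,k)\le\|u(\cdot,k)\|_{L^2}$, which settles the case $d=0$. An integration by parts also gives
\begin{equation}\label{locconst}
\cM_u(\omega',k)\le(1+|\omega'-\omega|)\,\cM_u(\omega,k).
\end{equation}

Let $d\ge1$. Fix $k=p-q$, $q''$, the signs $\epsilon,\epsilon'$, and a unit vector $e\in{\sf E}$. Put
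\[
q'=re,\qquad\rho=|k+re|,\qquad e_1=(k+re)/\rho,\qquad\omega_0(r)=\epsilon\rho-\epsilon'r .
\]
Both $|E_q-r|$ and $|E_p-\rho|$ are $\lesssim\br{q''}$. So \eqref{locconst} allows us to replace $\epsilon E_p-\epsilon'E_q$ by $\omega_0(r)$, at the cost of a factor $\lesssim\br{q''}$.

Similarly, $\pi_{\epsilon'}(q)$ differs from $\frac12(1+\epsilon'\alpha\cdot e)$ by $O(\br{q''}/\br r)$, and $\pi_\epsilon(p)$ differs from $\frac12(1+\epsilon\,\alpha\cdot e_1)$ by $O(\br{q''}/\br\rho)$. Since $\beta$ anticommutes with the $\alpha^j$,
\[
\bigl|\tfrac14(1+\epsilon\,\alpha\cdot e_1)\,\beta\,(1+\epsilon'\alpha\cdot e)\bigr|^2=\tfrac12(1-\epsilon\epsilon'\,e_1\cdot e).
\]
On the other hand, $\omega_0'(r)=-\epsilon'(1-\epsilon\epsilon'\,e_1\cdot e)$. Hence $\omega_0$ is monotone, and
\[
|\pi_\epsilon(p)\beta\pi_{\epsilon'}(q)|^2\lesssim|\omega_0'(r)|+\br{q''}^2\bigl(\br r^{-2}+\br\rho^{-2}\bigr).
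\]
We have $\int(\br r^{-2}+\br\rho^{-2})\,dr\le2\pi$. Changing variables in the first term and applying the Carleson--Hunt theorem, we obtain
\[
\int_0^\infty\cM_u(\epsilon E_p-\epsilon'E_q,k)^2\,|\pi_\epsilon(p)\beta\pi_{\epsilon'}(q)|^2\,dr\lesssim\br{q''}^4\,\|u(\cdot,k)\|_{L^2}^2 .
\]
Finally $r^{d-1}\br q^{-2\sigma}\le1$, and we integrate over $e$, $q''$ and $k$.
\end{proof}

For the function $u$ belonging to our potential, set
\[
\xi(\Lambda)^2=1+\iint_{E_q\le\Lambda}K_u(p,q)^2\,dp\,dq .
\]

\begin{lemma}\label{HS}
We have $\|G1_\Lambda\|_2\lesssim\xi(\Lambda)$. For every bounded operator $Z:\cY\to\cD$,
\[
\|ZR^\pm WU1_\Lambda\|_2\lesssim\|Z\|\,\xi(\Lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{left} and \eqref{wigner}, $(R^\pm WUv)(t,p)=\int X(t,p,q)v(q)\,dq$ with $|X(t,p,q)|\lesssim K_u(p,q)$, uniformly in $t$. Indeed, the time shifts in \eqref{left} only move the interval of integration and produce phases. The same bound holds for the kernel of $G$, which gives the first claim.

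Let $g(p)^2=\int_{E_q\le\Lambda}K_u(p,q)^2dq$, and let $v_1,\dots,v_r\in\cD$ be orthonormal. By Bessel's inequality, $R^\pm WU1_\Lambda v_i=g\phi_i$ with $\|\sum_i|\phi_i|^2\|_\infty\lesssim1$. The operator $Z_0\phi=Z(g\phi)$ maps $L^\infty$ into $\cD$, with norm at most $\|Z\|\,\|g\|_{L^2}\le\|Z\|\,\xi(\Lambda)$.

The little Grothendieck inequality \cite[Sec.~5]{Pisier} states that every bounded operator $Z_0$ from an $L^\infty$ space into a Hilbert space satisfies
\[
\sum_i\|Z_0\phi_i\|^2\le{\rm const}\cdot\|Z_0\|^2\,\Bigl\|\sum_i|\phi_i|^2\Bigr\|_\infty
\]
with a universal constant. This proves the second claim.
\end{proof}

We now show that the remainder can create pairs of high energy only to the extent that the potential contains high frequencies. Choose $\kappa\in\mathscr S(\bR)$ with $\hat\kappa$ even, $0\le\hat\kappa\le1$, $\hat\kappa=1$ on $[-1,1]$ and $\operatorname{supp}\hat\kappa\subset[-2,2]$. Put $\kappa_l(t)=2^l\kappa(2^lt)$. For $g\in L^1(\bR)$ write
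\[
W*g=\int g(h)\,\tau_{-h}W\tau_h\,dh .
\]
This operation convolves the time dependence of the potential with $g$.

\begin{proposition}\label{rem}
Let $\lambda\in\bC$, let $F$ have the form in Proposition~\ref{scatt}{\rm(c)}, and suppose that $W'=\lambda W+F$ is regular. Let $(A_l)_{l\in\mathbb Z}$ be a bounded, positive, non-increasing sequence with $\|W-W*\kappa_l\|\le A_l$ for $l\ge0$. Then, for all $j\geq0$,
\begin{equation}\label{remest}
|\cN[W']|_j\lesssim\xi(2^{j+1})\sum_{i\ge0}e^{-2^{i-1}}A_{j-i}.
\end{equation}
The same holds with $p_+$ and $p_-$ interchanged. For $F=0$ the constant is locally uniform in $\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Lipschitz estimate.} As $F$ has finite rank, the second bound of Lemma~\ref{HS} holds for $W'$ and for its formal adjoint. By translation covariance and the triangle inequality, it holds for $W'*g$ and its formal adjoint too, with an additional factor $\|g\|_{L^1}$.

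Let $g_0=\sup_{|y|\le1}\|\kappa(\cdot+iy)\|_{L^1}$. Fix a ball around $W'$ on which all operators are regular, with uniformly bounded inverses. Let $\mathfrak W$ consist of $W'$ and of those $W'*g$ in this ball for which $\|g\|_{L^1}\le g_0$. We claim that, for $W_1,W_2\in\mathfrak W$,
\begin{equation}\label{lip}
\begin{split}
\|1_\Lambda\cN[W_1]1_\Lambda\|_2&\lesssim\xi(\Lambda),\\
\|1_\Lambda(\cN[W_1]-\cN[W_2])1_\Lambda\|_2&\lesssim\xi(\Lambda)\,\|W_1-W_2\| .
\end{split}
\end{equation}
The first bound is immediate from \eqref{Tdef}. For the second, let
\[
J_1=(1+R^+W_1)^{-1},\qquad J_2=(1+W_2R^+)^{-1}=1-W_2(1+R^+W_2)^{-1}R^+ ,
\]
acting on $\cY$ and $\cX$ respectively. Then $T[W_1]-T[W_2]=-iU^*J_2(W_1-W_2)J_1U$, and therefore
\[
\cN[W_1]-\cN[W_2]=iU^*J_2(W_1-W_2)J_1\,R^+W_1U+iU^*W_2R^+\,J_2(W_1-W_2)U .
\]
The first term has the form $ZR^+W_1U$. The adjoint of the second has the form $ZR^-W_2^*U$. In both cases $\|Z\|\lesssim\|W_1-W_2\|$, which proves \eqref{lip}.

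\emph{Step 2: complex time translations.} Put $W^{(l)}_h=W'*\kappa_l(\cdot+h)$ and $W^{(l)}=W^{(l)}_0$. The map $h\mapsto W^{(l)}_h$ is entire, and $W^{(l)}_{h+h'}=\tau_{h'}W^{(l)}_h\tau_{-h'}$ for real $h'$.

The functions $2^l\kappa(2^l\cdot+iy)$ form an approximate identity, uniformly in $|y|\le1$. Hence there is $l_0\ge1$ such that $W^{(l)}_{iy2^{-l}}\in\mathfrak W$ for $l\ge l_0$ and $|y|\le1$. We also take $l_0$ so large that $F*\kappa_l=F$ for $l\ge l_0$. By translation covariance, $W^{(l)}_h$ is regular on the whole strip $|\operatorname{Im}h|\le2^{-l}$. On this strip
\[
1_\Lambda\cN[W_h^{(l)}]1_\Lambda=e^{-ihH_0}\,1_\Lambda\cN[W^{(l)}]1_\Lambda\,e^{ihH_0},
\]
because the identity holds for real $h$ and both sides are holomorphic.

For $h=i2^{-l}$, the conjugation multiplies the kernel of the block $p_+\cdot p_-$ by $e^{2^{-l}(E_p+E_q)}$. Furthermore,
\[
W_h^{(l)}-W_h^{(l-1)}=(W^{(l)}-W^{(l-1)})*\kappa_{l+1}(\cdot+h)
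\]
has norm $\lesssim A_{l-1}$ for $l>l_0$. Applying \eqref{lip} with $\Lambda=2^{j+1}$, we obtain, for $l_0<l\le j$,
\[
|\cN[W^{(l)}]-\cN[W^{(l-1)}]|_j\lesssim e^{-2^{j-l}}\xi(2^{j+1})A_{l-1},\qquad
|\cN[W^{(l_0)}]|_j\lesssim e^{-2^{j-l_0}}\xi(2^{j+1}).
\]

\emph{Step 3: summation.} For $j>l_0$, \eqref{lip} also gives
\[
|\cN[W']-\cN[W^{(j)}]|_j\lesssim\xi(2^{j+1})A_j .
\]
Adding these bounds, and using $A_{l_0-1}>0$, proves \eqref{remest}. For $j\le l_0$ the first bound in \eqref{lip} suffices. For the opposite block, take $h=-i2^{-l}$. If $F=0$, the radius of the ball, the bound on the inverses and $l_0$ can all be chosen locally uniformly in $\lambda$.
\end{proof}

\section{Scattering in the vacuum representation and implementability of the scattering transformation}

\begin{theorem}\label{main}
For a potential of class {\rm(I)}, {\rm(II)} or {\rm(III)}, the following are equivalent.
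\begin{itemize}
\item[\rm(a)] $T(\lambda)$ is unitarily implementable in the vacuum representation for one real $\lambda\ne0$.
\item[\rm(b)] $T(\lambda)$ is unitarily implementable for all real $\lambda$.
\item[\rm(c)] $\Phi(c)$ exists.
\item[\rm(d)] $c\in H^{n/2-1}(\bR^n)$ in case {\rm(I)};\\ $a\in H^{n/2-1}(\bR)$ in case {\rm(II)};\\ $a^2\in H^{\max(d-1,0)/2}(\bR)$, with $d=\dim\ker\uth$, in case {\rm(III)}.
\end{itemize}
If these conditions hold, $[p_+,T[\lambda W]]$ is holomorphic in Hilbert--Schmidt norm on the set of $\lambda\in\bC$ for which $\lambda W$ is regular.
\end{theorem}

\begin{proof}
In each case, (d) is the same as \eqref{cond}. By Propositions~\ref{known}(a) and \ref{scatt}(c), implementability of $T(\lambda)$ is equivalent to the Hilbert--Schmidt property of the off-diagonal part of
\begin{equation}\label{split}
-i\lambda G+\cN,\qquad\cN=\cN[\lambda W+F].
\end{equation}
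The holomorphy assertion follows from holomorphy in operator norm, once the Hilbert--Schmidt norm is bounded locally uniformly in $\lambda$. The upper bounds below have this uniformity.

If $\sigma=0$, then $\xi$ is bounded by Lemma~\ref{null}. By Lemma~\ref{HS} and \eqref{Tdef}, both $G$ and $\cN$ are Hilbert--Schmidt, and (a)--(d) all hold. From now on let $\sigma>0$. Propositions~\ref{known}(b) and \ref{born} give (c)$\Leftrightarrow$(d), and (b)$\Rightarrow$(a) is trivial.

\emph{Step 1: the form of the remainder estimate.} Put
\[
Y_l=B_l+2^{-(\sigma+1)l}\quad(l\ge0),\qquad Y_l=Y_0\quad(l<0).
\]
This sequence is non-increasing and tends to zero, and (d) says that $(2^{l\sigma}Y_l)\in\ell^2$. We claim that
\begin{equation}\label{approx}
\|W-W*\kappa_l\|\lesssim Y_l^{1-\delta},
\end{equation}
with $\delta=0$ in cases (II) and (III), and with any $\delta\in(0,1)$ in case (I).

In case (II), we must bound $\|a-a*\kappa_l\|_{L^1}$. Within distance one of the support of $a$, use the Cauchy--Schwarz inequality and Plancherel's theorem. Elsewhere, use the rapid decay of $\kappa$. Case (III) is the same with $a^2$ in place of $a$. In case (I), let $c_l=c*\kappa_l$, the convolution being in time. Each norm $\|c_l\|_{(r)}$ is bounded in $l$, so H\"older's inequality gives
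\begin{equation}\label{interp}
\|c-c_l\|_{(s)}\le\|c-c_l\|_{(0)}^{1-\delta}\,\|c-c_l\|_{(s/\delta)}^{\delta}\lesssim B_l^{1-\delta}.
\end{equation}
Now \eqref{approx} follows from \eqref{Wnorm}.

Define the non-increasing sequences
\[
\Sigma_j=\sum_{i\ge0}e^{-2^{i-1}}Y_{j-i}^{1-\delta},\qquad
\eta_J^2=\sum_{j\ge J}2^{-2j\sigma}\xi(2^{j+1})^2 .
\]
Proposition~\ref{rem} gives
\begin{equation}\label{Nj}
|\cN|_j\lesssim\xi(2^{j+1})\Sigma_j\le2^{j\sigma}\eta_j\Sigma_j ,
\end{equation}
and likewise for the opposite block. Summing the geometric series in $\eta_J^2$, we find
\[
\eta_J\lesssim2^{-J\sigma}+[u]_J,\qquad
[u]_J^2=\iint K_u(p,q)^2\max(\br q,2^J)^{-2\sigma}\,dp\,dq .
\]
By Lemma~\ref{null} and dominated convergence, $\eta_J\to0$.

\emph{Step 2: a rate in case {\rm(I)}.} Here $s\ge2$ and $\sigma\ge\frac12$. By Lemma~\ref{null} and \eqref{interp}, $[\tilde c-\tilde c_l]_J\lesssim B_l^{1/2}$. For the smooth part, an integration by parts gives
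\[
\cM_{\tilde c_l}(\omega,k)\lesssim2^l\br\omega^{-1}\|\tilde c(\cdot,k)\|_{L^1}.
\]
For $\epsilon\ne\epsilon'$ we have $|\epsilon E_p-\epsilon'E_q|\ge E_q$. For $\epsilon=\epsilon'$, the identity $\pi_\epsilon(q)\beta\pi_\epsilon(q)=\epsilon mE_q^{-1}\pi_\epsilon(q)$ yields $|\pi_\epsilon(p)\beta\pi_\epsilon(q)|\lesssim\br k/\br q$. Hence
\[
K_{\tilde c_l}(p,q)\lesssim2^l\br q^{-1}\br k\,\|\tilde c(\cdot,k)\|_{L^1}.
\]
Since $\max(\br q,2^J)^{1-s}\le2^{-J/2}\br q^{3/2-s}$, we get $[\tilde c_l]_J\lesssim2^{l-J/4}$. Therefore
\begin{equation}\label{rate}
\eta_J\lesssim Y_l^{1/2}+2^{-l},\qquad l=\lfloor J/8\rfloor .
\end{equation}
Let $0<\nu_0\le\frac12$ and $\mu=\nu_0/32$. Taking $\delta=\mu/\sigma$, we deduce that for every $\nu\in[\nu_0,\sigma]$
\begin{equation}\label{gain}
Y_J\lesssim2^{-\nu J}\quad\Longrightarrow\quad\eta_J\Sigma_J\lesssim2^{-(\nu+\mu)J}.
\end{equation}

\emph{Step 3: {\rm(d)} implies {\rm(b)}.} By Proposition~\ref{born}, the off-diagonal part of $G$ is Hilbert--Schmidt. In cases (II) and (III), Young's inequality shows that $(2^{j\sigma}\Sigma_j)\in\ell^2$. In case (I), \eqref{gain} applies with $\nu=\sigma$. In all cases \eqref{Nj} is square summable, as required.

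\emph{Step 4: {\rm(a)} implies {\rm(d)}.} Assume (a). By \eqref{split}, \eqref{lower} and \eqref{Nj}, there is $(\rho_j')\in\ell^2$ with
\[
(B_j^2-B_{j+1}^2)^{1/2}\lesssim2^{-j\sigma}\rho_j'+2^{-j\sigma}\xi(2^{j+1})\Sigma_j .
\]
Take the $\ell^2$ norm over $j\ge J$ and use the monotonicity of $\Sigma_j$. This gives
\begin{equation}\label{boot}
Y_J\lesssim2^{-J\sigma}\rho_J+\eta_J\Sigma_J,\qquad(\rho_J)\in\ell^2 .
\end{equation}

In cases (II) and (III), put $y(J_1)^2=\sum_{l\le J_1}2^{2l\sigma}Y_l^2$, which is finite for each $J_1$. By \eqref{boot} and Young's inequality,
\[
y(J_1)\le y(J_0)+{\rm const}\cdot\bigl(\|\rho\|_{\ell^2}+\eta_{J_0}\,y(J_1)\bigr)\qquad(J_1>J_0),
\]
with a constant independent of $J_0$ and $J_1$. For large $J_0$ the last term can be absorbed on the left. Thus $y$ is bounded, which is (d).

In case (I), we first show that $Y_J$ decays at some exponential rate. Let
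\[
M_J=\max_{0\le l\le J}2^{-(J-l)/4}\,Y_l .
\]
Then $M_J=\max(2^{-1/4}M_{J-1},Y_J)$, $M_J\to0$, $M_J\gtrsim2^{-J/4}$, and $\Sigma_J\lesssim M_J^{1-\delta}$. With $\delta=1/64$ and $l=\lfloor J/8\rfloor$, the estimates \eqref{rate} and \eqref{boot} give
\[
Y_J\lesssim M_l^{1/2}M_J^{63/64}.
\]
If $M_J=Y_J$, this implies $M_J\lesssim M_l^{32}$. So there is $J_0\ge2$ such that, for all $J\ge J_0$, we have $M_J<1$ and
\[
M_J=2^{-1/4}M_{J-1}\qquad\text{or}\qquad M_J\le M_l^{16}.
\]
Choose $\nu_0\in(0,\frac14]$ so small that $M_J\le2^{-\nu_0J}$ for $J_0\le J\le8J_0$. For $J>8J_0$ we have $l\ge J_0$ and $16l\ge J$, so this bound extends to all $J\ge J_0$ by induction.

Thus $Y_J\lesssim2^{-\nu J}$ holds with $\nu=\nu_0$. By \eqref{gain} and \eqref{boot}, $\nu$ can be replaced by $\min(\nu+\mu,\sigma)$. After finitely many steps we reach $\nu=\sigma$. One more application gives $2^{J\sigma}Y_J\lesssim\rho_J+2^{-\mu J}$, which is (d).
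\end{proof}

For $n=4$, the criterion in case (II) is $a\in H^1$. Lipschitz switching is therefore allowed, whereas a jump of $a$ destroys implementability at every non-zero coupling. In case (III), with $n=4$ and $\theta\ne0$, we have $d=1$, and no regularity in time is needed. For $\theta=0$ the same coupling requires $a^2\in H^1$.

\section{Bogoliubov's formula}

Let $I$ be the largest open real interval containing $0$ on which $\lambda W$ is regular. In cases (II) and (III), $I=\bR$. We fix the phase of the S-matrix by parallel transport in $\lambda$; compare \cite{Mick,GB}, where parallel transport in time is used.

\begin{theorem}\label{bogo}
Assume the equivalent conditions of Theorem~\ref{main}. There are unitaries $S(\lambda)$, $\lambda\in I$, with $S(0)=1$ and $S(\lambda)\psi(v)S(\lambda)^{-1}=\psi(T(\lambda)v)$, such that $\lambda\mapsto S(\lambda)\Psi$ is real analytic for every $\Psi\in\cW$, and
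\[
i\,\frac d{d\lambda}\Big|_{\lambda=0}S(\lambda)\Psi=\Phi(c)\Psi .
\]
\end{theorem}

\begin{proof}
We work on a thin complex rectangle around a compact subinterval of $I$ containing $0$. There $T(\lambda)=T[\lambda W]$ and its inverse $T(\bar\lambda)^*$ are holomorphic for the norm $\|Y\|+\|[p_+,Y]\|_2$, by Theorem~\ref{main}. Hence so is
\[
G(\lambda)=iT'(\lambda)T(\lambda)^{-1}.
\]
For real $\lambda$, this operator is selfadjoint and anticommutes with $C$. Let $G_e$ and $G_o$ be its diagonal and off-diagonal parts. Solve $E'=-iG_eE$ with $E(0)=1$. Then $E$ commutes with $p_+$, and for real $\lambda$ it is unitary and commutes with $C$.

Let $\cW_\infty=\bigcap_{\rho>0}\operatorname{dom}e^{\rho{\sf N}}$, a Fr\'echet space containing $\cW$. On this space we solve
\[
Z'=-iQ(E^{-1}G_oE)Z,\qquad Z(0)=1,
\]
by the Dyson series. Applied to a unit vector with $r$ particles, the $k$-th term has at most $r+2k$ particles. By Proposition~\ref{known}, its norm is at most
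\[
{\rm const}^k\,\frac{(r+2k)^{k/2}}{k!}\le{\rm const}^k\,\frac{e^{(r+2k)/2}}{\sqrt{k!}} .
\]
So the series converges in $\cW_\infty$ and is holomorphic in $\lambda$. The same holds for any other initial point. For real $\lambda$ the generator is symmetric, so solutions preserve scalar products and are unique. The evolution back to $0$ therefore inverts $Z(\lambda)$, and $Z(\lambda)$ extends to a unitary.

Put $S=\Gamma(E|_{p_+\cD})Z$. The first factor has norm at most $\|E\|^r$ on the $r$-particle space, so $S$ is holomorphic on $\cW_\infty$. For real $\lambda$ it is unitary, and on $\cW_\infty$
\[
S'=-i\bigl(d\Gamma(p_+G(\lambda)p_+)+Q(G_o)\bigr)S=-i\,\Phi_{G(\lambda)}S .
\]
Since $T'=-iG(\lambda)T$, the derivative of $S^{-1}\psi(Tv)S$ vanishes. Hence $S$ implements $T$. At $\lambda=0$ we have $G(0)=G$, which gives the formula.
\end{proof}

\section{Conclusion and outlook}

For the potentials considered here, the Born term decides whether the S-matrix exists, however strong the coupling. The assignment $c\mapsto\Phi(c)$ and the S-matrix thus have the same domain within each class. For the coupling $c\star\varphi+\varphi\star c$ the threshold does not depend on $\theta$. For the coupling $c\star\varphi\star c$ it counts the commutative space directions only.

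Several cases are not settled. We assumed square integrability in time, although the classical scattering operator exists for integrable time profiles. Potentials which are not products were required to be smooth in space. The coupling $c\star\varphi\star c$ was treated for commutative time only; otherwise it is no longer the product of a time profile and a spatial operator. Finally, Lemmas~\ref{null} and \ref{compact} use that $\beta$ anticommutes with the $\alpha^j$, so they do not apply to gauge potentials.

\appendix
\section{A compactness lemma}

\begin{lemma}\label{compact}
Let $\theta$ be arbitrary, $\tilde c\in L^1(\bR^{1+s})$, and $W=\beta(\sL_c+\sR_c)$. Then $(R^\pm W)^3$ is compact on the space $\cY$ of \eqref{pair2}.
\end{lemma}

\begin{proof}
By the first inequality in \eqref{Wnorm} and density, we may assume $\tilde c\in C_0^\infty$. Then \eqref{left} shows that $W$ is also bounded on $\cX$ and on $\cY$. Write $R$ for either of $R^\pm$, and $P_\mu=-i\partial_\mu$. Since $W$ anticommutes with the $\alpha^j$,
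\[
DW-WD=W_1-2WH_0,\qquad W_1=[P_0,W]+\alpha^j[P_j,W]+2m\beta W .
\]
The operator $W_1$ is a sum of constant matrices times Moyal multiplications by $c$ and its derivatives, so it is bounded from $\cY$ to $\cX$.

Let $f\in\cX$ have bounded support in $p$. Then $WRf$ lies in $\cX\cap\cY$, and $DWRf\in\cX$. The asymptotic data of $WRf$ vanish, because it is integrable in $t$. So $WRf=RDWRf$ by \eqref{asym}, that is,
\[
2RWRH_0f=RWf+RW_1Rf-WRf .
\]
The right hand side is bounded from $\cX$ to $\cY$. By density,
\[
\|RWR(1-1_\Lambda)\|_{\cX\to\cY}\lesssim\Lambda^{-1}.
\]
Since $(RW)^3=(RWR)(WRW)$, it remains to show that $1_\Lambda WRW:\cY\to\cX$ is compact.

Let $\varphi$ range over the unit ball of $\cY$, and put $\chi=RW\varphi$. Then $\chi$ and $\partial_t\chi=i(W\varphi-H_0\chi)$ are bounded in $\cY$ on every bounded set of momenta. By \eqref{left}, the functions $W\chi$, restricted to $E_p\le\Lambda$, are uniformly bounded, uniformly Lipschitz in $(t,p)$, and supported in a fixed compact set. The Arzel\`a--Ascoli theorem completes the proof.
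\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Araki} H. Araki, On quasifree states of CAR and Bogoliubov automorphisms, Publ. RIMS Kyoto Univ. 6 (1970/71) 385--442.
\bibitem{Borris} M. Borris, Quantum Field Theory on Non-commutative Spacetimes, PhD thesis, Universit\"at Leipzig, 2011.
\bibitem{BV} M. Borris, R. Verch, Dirac field on Moyal-Minkowski spacetime and non-commutative potential scattering, Commun. Math. Phys. 293 (2010) 399--448; arXiv:0812.0786.
\bibitem{CR} A.L. Carey, S.N.M. Ruijsenaars, On fermion gauge groups, current algebras and Kac--Moody algebras, Acta Appl. Math. 10 (1987) 1--86.
\bibitem{Carleson} L. Carleson, On convergence and growth of partial sums of Fourier series, Acta Math. 116 (1966) 135--157.
\bibitem{CT} J.M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. 34 (1973) 251--270.
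\bibitem{DFS} P. D'Ancona, D. Foschi, S. Selberg, Null structure and almost optimal local regularity for the Dirac--Klein--Gordon system, J. Eur. Math. Soc. 9 (2007) 877--899.
\bibitem{DFR} S. Doplicher, K. Fredenhagen, J.E. Roberts, The quantum structure of spacetime at the Planck scale and quantum fields, Commun. Math. Phys. 172 (1995) 187--220.
\bibitem{Fewster} C.J. Fewster, Modified Green-hyperbolic operators, SIGMA 19 (2023) 057; arXiv:2303.02993.
\bibitem{FMS} F. Finster, S. Murro, G. Schmid, The Cauchy problem for symmetric hyperbolic systems with nonlocal potentials, arXiv:2507.05004.
\bibitem{GB} J.M. Gracia-Bond\'{\i}a, The phase of the scattering matrix, arXiv:hep-th/0003141.
\bibitem{GV} J.M. Gracia-Bond\'{\i}a, J.C. V\'arilly, Algebras of distributions suitable for phase-space quantum mechanics I, J. Math. Phys. 29 (1988) 869--879.
\bibitem{Grafakos} L. Grafakos, Modern Fourier Analysis, 3rd ed., Springer, 2014.
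\bibitem{Hunt} R.A. Hunt, On the convergence of Fourier series, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.
\bibitem{KM} S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993) 1221--1268.
\bibitem{LM} E. Langmann, J. Mickelsson, Scattering matrix in external field problems, J. Math. Phys. 37 (1996) 3933--3953.
\bibitem{LV} G. Lechner, R. Verch, Linear hyperbolic PDEs with non-commutative time, J. Noncommut. Geom. 9 (2015) 999--1040; arXiv:1307.1780.
\bibitem{Meyer} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981) 1--20.
\bibitem{Mick} J. Mickelsson, Vacuum polarization and the geometric phase: gauge invariance, J. Math. Phys. 39 (1998) 831--837.
\bibitem{Palmer} J. Palmer, Scattering automorphisms of the Dirac field, J. Math. Anal. Appl. 64 (1978) 189--215.
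\bibitem{Pisier} G. Pisier, Grothendieck's theorem, past and present, Bull. Amer. Math. Soc. 49 (2012) 237--323.
\bibitem{Ruij} S.N.M. Ruijsenaars, Charged particles in external fields I, J. Math. Phys. 18 (1977) 720--737; II, Commun. Math. Phys. 52 (1977) 267--294.
\bibitem{SS} D. Shale, W.F. Stinespring, Spinor representations of infinite orthogonal groups, J. Math. Mech. 14 (1965) 315--322.
\bibitem{Verch} R. Verch, Quantum Dirac field on Moyal-Minkowski spacetime: illustrating quantum field theory over Lorentzian spectral geometry, arXiv:1106.1138.
\end{thebibliography}

\end{document}
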